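\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ct}{c_\theta}
\newcommand{\st}{s_\theta}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The relativistic Boltzmann equation with small entropy]{The Relativistic Boltzmann Equation with Small Entropy: the Full Range of Cross Sections and Sharp Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cutoff relativistic Boltzmann equation, in the whole space or on the torus, has a unique global solution for data of any amplitude that have a polynomial momentum tail and small relative entropy. The cross section may grow at any polynomial rate, its angular part need only be integrable, and the data may contain vacuum. For $\sigma=g^a\sigma_0(\theta)$ with $a>0$, the result holds with the weight $p_0^k$ if and only if $k>4+a/2$ and $k\ge 3+a$. We also determine exactly when the exponentially weighted bound in Y.~Wang's large-amplitude theorem holds. In particular that theorem extends to the whole Dudy\'nski--Ekiel-Je\.zewska range, without smallness in $L^1_xL^\infty_p$.
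\end{abstract}

\maketitle

\section{Introduction}

With all physical constants equal to one, the Cauchy problem for the relativistic Boltzmann equation is
\begin{equation}\label{eq}
\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0\ge0 .
\end{equation}
Here $x\in\Omega=\R^3$ or $\T^3=\R^3/\mathbb Z^3$, $p\in\R^3$, $p_0=\sqrt{1+|p|^2}$ and $\hat p=p/p_0$. For two momenta $p,q$ put
\[
g^2=2(p_0q_0-p\cdot q-1),\qquad s=g^2+4,\qquad v_\phi=\frac{g\sqrt s}{2p_0q_0}.
\]
In their center-of-momentum frame, $p$ and $q$ become $\pm\frac g2\omega_0$ with $\omega_0\in\mathbb S^2$. The post-collisional momenta $p',q'$ are those which become $\pm\frac g2\omega$ in that frame, and $\cos\theta=\omega_0\cdot\omega$. The collision operator is $Q(F,G)=Q_+(F,G)-F\,LG$, where
\[
Q_+(F,G)=\iint v_\phi\sigma(g,\theta)F(p')G(q')\,d\omega dq,\qquad
LG=\iint v_\phi\sigma(g,\theta)G(q)\,d\omega dq ;
\]
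see \cite{StrainC}. The J\"uttner equilibrium and the relative entropy are
\[
J(p)=\frac1{4\pi}e^{-p_0},\qquad
\E(F)=\int_\Omega\int_{\R^3}\Big(F\ln\frac FJ-F+J\Big)dpdx .
\]
We also write $F=J+\sqrt Jf$ and $w_\beta=p_0^\beta$.

The cross sections usually considered, following Dudy\'nski and Ekiel-Je\.zewska \cite{DE1}, satisfy
\begin{equation}\label{kernel}
\frac g{\sqrt s}\,g^a\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim(g^a+g^{-b})\sigma_0(\theta)
\end{equation}
with $\sigma_0\lesssim\sin^\gamma\theta$ and
\begin{equation}\label{DE}
\gamma>-2,\quad 0\le b<\min\{4,4+\gamma\},\quad
0\le a\le2+\gamma\ \text{(hard)}\ \text{ or }\ a=-b<0\ \text{(soft)}.
\end{equation}
Local solutions go back to Bichteler \cite{Bi}, and renormalized solutions to \cite{DE2}. Small perturbations of $J$ were treated by Glassey and Strauss \cite{GS} for hard potentials, and by Strain \cite{Strain} and Strain and Zhu \cite{SZ} for soft potentials.

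Our starting point is the large-amplitude theorem of Wang \cite[Theorem 1.1]{Wang}. It states that if $\beta>14$, $\|w_\beta f_0\|_{L^\infty}\le M$ and $\E(F_0)+\|f_0\|_{L^1_xL^\infty_p}\le\epsilon_0(M)$, then there is a unique global solution, and $\|w_\beta f(t)\|_{L^\infty}\le CM^2$. It requires $b<2$ and $\gamma>-\frac43$. It further requires $a\le2$ and $a<\min\{2+\gamma,4+3\gamma\}$ in the hard case, and $\gamma>2b-4$ in the soft case. Wang left the rest of \eqref{DE} as an open problem, and pointed out that for $a>2$ even local existence for large bounded data was unknown. Nishimura \cite{Ni} reached all hard potentials in \eqref{DE} for $\beta>14+\frac a2$, assuming in addition that
\[
\sup_{t\ge0,\,x}\int_{|p|\le R}|f_0(x-t\hat p,p)|\,dp
\]
is small for a large $R$. At $t=0$ this excludes vacuum and large variations of the density. He can omit short times from this condition when $a\le2$ and $a<2+\gamma$.

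For the Newtonian equation, the method of \cite{Wang} is due to Duan, Huang, Wang and Yang \cite{DHWY}, building on Guo \cite{Guo}. Large-amplitude results with smallness only in $L^2$ or in entropy were obtained in \cite{DW,DKL,KLP}, and Cao \cite{Cao} allowed polynomial tails.

We work under the following hypothesis, which contains \eqref{DE} and has no upper bound on $a$.

\medskip
\noindent{\bf (H)} {\it The bounds \eqref{kernel} hold with $-a\le b<4$, $\sigma_0\ge0$ and $0<\int_{\mathbb S^2}\sigma_0\,d\omega<\infty$.}
\medskip

Note that $a>-4$. After multiplying $\sigma_0$ by a constant, we can fix $A,g_*\ge1$ such that
\begin{equation}\label{large}
g^a\sigma_0(\theta)\le\sigma(g,\theta)\le Ag^a\sigma_0(\theta)\qquad\text{for }g\ge g_* .
\end{equation}
Let $\ct=\cos\frac\theta2$ and $\st=\sin\frac\theta2$. For $k>3+\frac a2$ define
\[
\lambda(k)=A\,\frac{\int_{\mathbb S^2}\sigma_0\,(\ct^{2k-6-a}+\st^{2k-6-a})\,d\omega}{\int_{\mathbb S^2}\sigma_0\,d\omega}.
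\]
This function decreases strictly to $0$, and $\lambda(4+\frac a2)=A$. We call $k$ \emph{admissible} if $\lambda(k)<1$ and
\begin{equation}\label{adm}
k>4+\tfrac a2,\qquad k\ge3+a .
\end{equation}
All large $k$ are admissible. If $A=1$, for instance if $\sigma=g^a\sigma_0(\theta)$, admissibility is exactly \eqref{adm}.

For a weight $m(p)$ let $\|F\|_m=\sup_{x,p}m|F|$, and write $\|F\|_k$ when $m=p_0^k$. A \emph{solution} on $[0,T]$ is a Borel function $F\ge0$, bounded in $\|\cdot\|_k$ for some $k>3+\frac a2$, that satisfies at every point
\[
F(t,x,p)=F_0(x-t\hat p,p)+\int_0^tQ(F,F)(\tau,x-(t-\tau)\hat p,p)\,d\tau .
\]

\begin{theorem}[Global Existence]\label{T1}
Let $\Omega=\T^3$ or $\R^3$, assume {\bf (H)}, and let $k$ be admissible. For each $M\ge1$ there is $\epsilon_0=\epsilon_0(\sigma,k,M)>0$ such that, if
\[
F_0\ge0,\qquad\|F_0\|_k\le M,\qquad\E(F_0)\le\epsilon_0,
\]
then \eqref{eq} has a global solution with
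\begin{equation}\label{bound}
\sup_{t\ge0}\|F(t)\|_k\le C_1M^2,\qquad\E(F(t))\le\E(F_0),
\end{equation}
where $C_1=C_1(\sigma,k)$. It is unique among solutions for which $\|F(t)\|_k$ is locally bounded, and it is continuous if $F_0$ is. If $p_0^j(F_0-J)\in L^1(\Omega\times\R^3)$ for some $j>1$, then $\iint(1,p,p_0)(F-J)\,dpdx$ is conserved. If $\sigma\approx(g^a+g^{-b})\sigma_0$, then $M^2$ can be replaced by $M$ in \eqref{bound}.
\end{theorem}

The next result concerns the exponentially weighted norm of \cite{Wang}.

\begin{theorem}[Exponential Weights]\label{T2}
Let $\Omega=\T^3$ or $\R^3$, and assume {\bf (H)} with $\sigma_0\lesssim\sin^\gamma\theta$, $\gamma>-2$. Let $\beta>0$ and
\begin{equation}\label{range}
a\le\min\{2+\gamma,2\beta\},\qquad a<\max\{2+\gamma,2\beta\}.
\end{equation}
For each $M\ge1$ there is $\epsilon_0>0$ such that, if $F_0\ge0$, $\|w_\beta f_0\|_{L^\infty}\le M$ and $\E(F_0)\le\epsilon_0$, then the global solution of Theorem \ref{T1} exists and satisfies
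\[
\sup_{t\ge0}\|w_\beta f(t)\|_{L^\infty}\le C_2M^2,\qquad C_2=C_2(\sigma,\beta).
\]
\end{theorem}

\begin{remark}
Condition \eqref{range} holds throughout \eqref{DE}, including the endpoint $a=2+\gamma$, as soon as $\beta>\max\{0,\frac a2\}$. This settles the problem posed in \cite{Wang}. It also removes the $L^1_xL^\infty_p$ hypothesis of \cite{Wang} and the additional smallness hypothesis of \cite{Ni}. For the cross sections of \cite{Wang}, the condition $\beta>14$ can be replaced by $\beta\ge1$.
\end{remark}

Neither \eqref{adm} nor \eqref{range} can be relaxed. The next two results hold for both choices of $\Omega$.

\begin{theorem}[Optimality of \eqref{adm}]\label{T3}
Let $\sigma=g^a\sigma_0(\theta)$ with $a>0$ and $\sigma_0$ as in {\bf (H)}.
\begin{enumerate}
\item[(i)] If $k\le4+\frac a2$, the datum $F_0=J$ has, on some interval $[0,T]$, a spatially homogeneous solution that is bounded in $\|\cdot\|_k$ and whose energy density is strictly increasing. Thus uniqueness fails.
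\item[(ii)] If $4+\frac a2<k<3+a$, there is $M$ with the following property. For each $\epsilon>0$ there is $F_0\ge0$ with $\|F_0\|_k\le M$ and $\E(F_0)\le\epsilon$ that has no solution bounded in $\|\cdot\|_k$ on any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality of \eqref{range}]\label{T4}
Assume {\bf (H)} with $\sigma_0\approx\sin^\gamma\theta$, $\gamma>-2$. Let $\beta>0$, and suppose that \eqref{range} fails. Then there is $M$ with the following property. For each $\epsilon>0$ there is $F_0\ge0$ with
\[
\|w_\beta f_0\|_{L^\infty}\le M,\qquad\E(F_0)+\|f_0\|_{L^1_xL^\infty_p}\le\epsilon,
\]
that has no solution with $w_\beta f$ bounded on any interval $[0,T]$, $T>0$.
\end{theorem}

\begin{remark}
For small $\epsilon$ the data of Theorem \ref{T4} still have a unique global solution, by Theorem \ref{T1}. Only the exponentially weighted bound is lost. We do not claim that \eqref{adm} is optimal when $a\le0$, and we do not study decay rates.
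\end{remark}

We now describe the proofs. The main estimate is
\begin{equation}\label{key}
p_0^kQ_+(F,F)\le\lambda_*\|F\|_k\,LF+Cp_0^{3+a-k}\|F\|_k^2,\qquad\lambda_*<1 .
\end{equation}
The unbounded part of the gain term is thus absorbed by the collision frequency of $F$ itself, even where that frequency is very small. Absorbing the gain into the loss by a large polynomial weight is an idea from the Newtonian theory; see \cite{Ar,IMS} and the recent pointwise bounds of \cite{Zhu}. For upper bounds in the homogeneous relativistic case see \cite{JSY}. We derive \eqref{key} from a relativistic form of the change of variables in the cancellation lemma of \cite{ADVW}. Uniqueness follows from a Povzner-type $L^1$ estimate, in the spirit of \cite{MW,LR}.

For the global bound we combine the entropy with the change of variables $p\mapsto x-t\hat p$, as in \cite{Guo,DHWY,Wang}. Without the $L^1_xL^\infty_p$ hypothesis, $F-J$ need not be small in $L^\infty_xL^1_p$. We show instead that $F$ is close to a damped free flow, whose size is known from the data. As in \cite{DW,DKL}, we then use a lower bound on the nonlinear collision frequency. No estimate of the linearized kernel is needed.

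Theorem \ref{T3}(i) is a relativistic counterpart of the solutions with increasing energy of \cite{We,LW}, here with a pointwise bound at the critical exponent. For Theorem \ref{T3}(ii) we let a hot gas expand into near vacuum. The relative entropy method (see \cite{SR}, and \cite{CFL} for rarefactions) forces it to follow a rarefaction wave, which accelerates particles by an arbitrarily large factor.

\medskip
\noindent{\bf Organization of the paper.} Section 2 contains the estimates on the collision operator. Section 3 gives the local theory for arbitrary bounded data. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorems \ref{T3} and \ref{T4} in Section 5.

\medskip
\noindent{\bf Notations.} The constants $C,c>0$, and those implied by $\lesssim$ and $\approx$, depend on $\sigma$ and on the exponents of the weights. Other dependence is indicated. We write $\D=\partial_t+\hat p\cdot\nabla_x$ for the derivative along characteristics, and $[F]=\int|F|p_0^{-3}dp$. Functions on $\T^3$ are regarded as periodic functions on $\R^3$. Data in $L^\infty$ are identified with Borel representatives obeying the same bounds everywhere.

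\section{Preliminaries}

Hypothesis {\bf (H)} is assumed from now on. We use the following standard facts \cite{GS,StrainC}. The quantities $g,\theta$ and the measure $d\omega\,dq/q_0$ are Lorentz invariant. The exchanges $(p,q)\leftrightarrow(p',q')$ and $(p,p')\leftrightarrow(q,q')$ preserve $g$, $\theta$ and $d\omega\,dp\,dq/(p_0q_0)$. Moreover
\begin{gather}
\frac{|p-q|}{\sqrt{p_0q_0}}\le g\le\sqrt s\le2\sqrt{p_0q_0},\label{g}\\
p_0'=\frac{p_0+q_0}2+V\cdot\omega,\quad q_0'=\frac{p_0+q_0}2-V\cdot\omega,\quad V=\frac g{2\sqrt s}(p+q).\label{en}
\end{gather}
Since $p_0',q_0'\ge1$, we have
\begin{equation}\label{prod}
p_0'q_0'\ge p_0+q_0-1\ge\max\{p_0,q_0\}.
\end{equation}
In the rest frame of $p$ one has $q_0=1+g^2/2$ and $|q|=g\sqrt s/2$. Hence, for $\Phi\ge0$,
\begin{equation}\label{radial}
\int v_\phi\Phi(g)\,dq=\frac\pi{p_0}\int_0^\infty\Phi(g)\,g^3(g^2+4)\,dg .
\end{equation}
Put $W(p,q)=v_\phi(g^a+g^{-b})$, so that $v_\phi\sigma\lesssim W\sigma_0$.

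\begin{lemma}\label{Len}
In every collision
\[
\big|\sqrt{p_0'}-\ct\sqrt{p_0}\big|\le\st\sqrt{q_0},\quad
\big|\sqrt{q_0'}-\st\sqrt{p_0}\big|\le\ct\sqrt{q_0},\quad
\sqrt{p_0}\le\ct\sqrt{p_0'}+\st\sqrt{q_0'} .
\]
\end{lemma}
\begin{proof}
Taking $\omega=\omega_0$ in \eqref{en} gives $V\cdot\omega_0=\frac12(p_0-q_0)$. Since $|V|\le\frac12(p_0+q_0)$, the component of $V$ orthogonal to $\omega_0$ has length at most $\sqrt{p_0q_0}$. Therefore
\[
|p_0'-\ct^2p_0-\st^2q_0|\le2\ct\st\sqrt{p_0q_0},
\]
which implies the first inequality. Replacing $\omega$ by $-\omega$ gives the second. The third follows from the first, applied to the reversed collision.
\end{proof}

\begin{lemma}\label{Lfreq}
For $l>3+\frac a2$ and $r\ge1$,
\begin{equation}\label{W}
\int W(p,q)(r+q_0)^{-l}dq\lesssim p_0^{a/2}r^{3+a/2-l}.
\end{equation}
If $F\ge0$, $\alpha>0$ and $\int_{|q|\le1}(\alpha-F)_+dq\le\alpha$, then $LF\gtrsim\alpha p_0^{a/2}$. In particular $\nu:=LJ\approx p_0^{a/2}$.
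\end{lemma}
\begin{proof}
By dyadic summation, \eqref{W} follows from
\[
\int_{q_0\le\rho}W\,dq\lesssim p_0^{a/2}\rho^{3+a/2}\qquad(\rho\ge1).
\]
The part $g\le1$ of this integral is $O(p_0^{-1})$, by \eqref{radial} and $b<4$. By \eqref{g} it is empty unless $\rho\gtrsim p_0$. As $p_0^{-1}\le p_0^{3+a}$, this part obeys the bound.

For $g\ge1$ we have $W\lesssim g^{2+a}/(p_0q_0)$. If $|p|\le1$, then $g^2\approx s\approx q_0$, so $W\lesssim q_0^{a/2}$ and the bound follows. If $|p|\ge1$, use $(q_0,g)$ as coordinates, in which $dq/q_0=2\pi|p|^{-1}g\,dg\,dq_0$. The integral is then at most
\[
\frac C{p_0^2}\int_1^\rho\int_0^{2\sqrt{p_0q_0}}g^{3+a}\,dg\,dq_0\lesssim p_0^{a/2}\rho^{3+a/2}.
\]

For the lower bound, the set $\{|q|\le1,\ |p-q|\ge\frac12\}$ has measure greater than $2$, so the integral of $F$ over it is at least $\alpha$. On this set $g\approx\sqrt{p_0}$ by \eqref{g}, and so $\int v_\phi\sigma\,d\omega\gtrsim p_0^{a/2}$.
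\end{proof}

\begin{lemma}\label{Lcv}
For Borel functions $\Psi,h\ge0$ and every $p$,
\[
\iint v_\phi\Psi(g,\theta)h(q')\,d\omega dq\le\iint v_\phi\,\ct^{-6}\,\Psi(g/\ct,\theta)h(q)\,d\omega dq .
\]
The same holds with $(q',\ct)$ replaced by $(p',\st)$.
\end{lemma}
\begin{proof}
After multiplication by $p_0$ both sides are Lorentz invariant, so we may take $p=0$. Both sides are then unchanged when $h$ is replaced by its average over rotations. We may therefore assume $h(q)=H(g(p,q))$. In the center-of-momentum frame one sees that
\[
g(p,q')=\tfrac g2|\omega_0+\omega|=\ct g,\qquad g(p,p')=\tfrac g2|\omega_0-\omega|=\st g .
\]
Apply \eqref{radial} and, for fixed $\theta$, substitute $\tilde g=\ct g$. This gives
\[
g^3(g^2+4)\,dg=\ct^{-6}\tilde g^3(\tilde g^2+4\ct^2)\,d\tilde g\le\ct^{-6}\tilde g^3(\tilde g^2+4)\,d\tilde g,
\]
as required. For $p'$ substitute $\tilde g=\st g$.
\end{proof}

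For $1\le n\le\infty$, let $Q^n$, $Q^n_+$, $L^n$ be the operators with cross section $\sigma\one_{g\le n}$. The following lemma is the main estimate.

\begin{lemma}\label{Lgain}
There is $\delta_0\in(0,\frac12]$ with the following property. Let $k,l_i>3+\frac a2$, and let $0\le F\le\sum_iN_ip_0^{-l_i}$, a finite sum with $N_i\ge0$. Then for all $p$, all $n\le\infty$ and all $0<\delta\le\delta_0$,
\[
Q^n_+(F,F)\le\sum_iN_ip_0^{-l_i}\Big\{\frac{\lambda(l_i)}{(1-\delta)^{2l_i}}L^nF+C\delta^{-2l_i}\|F\|_k\,p_0^{3+a-k}\Big\},
\]
where $C$ depends only on $\sigma$ and $k$.
\end{lemma}
\begin{proof}
If $q_0\le\delta^2p_0$, then $g\ge(1-\delta^2)/\delta$ by \eqref{g}. Choose $\delta_0$ so that this is at least $g_*$. We cover the domain of integration by three regions.

\emph{Case 1: $q_0'\le\delta^2p_0$.} Lemma \ref{Len} gives $\ct^2p_0'\ge(1-\delta)^2p_0$. Hence
\[
F(p')\le\sum_iN_i(1-\delta)^{-2l_i}\ct^{2l_i}p_0^{-l_i}.
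\]
Put $h(q)=F(q)\one_{q_0\le\delta^2p_0}$. By Lemma \ref{Lcv} and both inequalities in \eqref{large},
\begin{align*}
\iint v_\phi\sigma\one_{g\le n}\ct^{2l}h(q')\,d\omega dq
&\le A\int\sigma_0\ct^{2l-6-a}d\omega\int v_\phi g^a\one_{g\le n}h(q)\,dq\\
&\le A\,\frac{\int\sigma_0\ct^{2l-6-a}d\omega}{\int\sigma_0\,d\omega}\,L^nF .
\end{align*}

\emph{Case 2: $p_0'\le\delta^2p_0$.} The same argument applies with $\st$ in place of $\ct$. Cases 1 and 2 together give the terms containing $\lambda(l_i)$.

\emph{Case 3: $p_0',q_0'>\delta^2p_0$.} The larger of the two energies is at least $\frac12(p_0+q_0)$. Thus
\[
F(p')F(q')\le2^k\|F\|_k(p_0+q_0)^{-k}\sum_iN_i(\delta^2p_0)^{-l_i},
\]
and \eqref{W} with $r=p_0$ gives the remaining terms.
\end{proof}

We record three consequences. First, for admissible $k$, a small fixed $\delta$ gives \eqref{key}, uniformly in the truncation. Second, the choice $F=p_0^{-k}$ and \eqref{W} show that, for every $k>3+\frac a2$,
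\begin{equation}\label{crude}
|Q_+(F,G)|+|F\,LG|\lesssim p_0^{a/2-k}\|F\|_k\|G\|_k .
\end{equation}
Third, for $F\ge0$,
\begin{equation}\label{linear}
p_0^kQ_+(F,F)\lesssim\|F\|_k\,LF\qquad\text{if }\sigma\approx(g^a+g^{-b})\sigma_0 .
\end{equation}
To see this, only Case 3 needs a change. Where $\ct^2\ge\frac12$, use $F(p')\lesssim\|F\|_kp_0^{-k}$, Lemma \ref{Lcv} and $\sigma(g/\ct,\theta)\lesssim\sigma(g,\theta)$. Where $\st^2\ge\frac12$, exchange the roles of $p'$ and $q'$.

\begin{lemma}\label{Lweight}
Let $m=p_0^k$ with $k$ admissible, or let $m=p_0^\beta J^{-1/2}$ under the assumptions of Theorem \ref{T2}. There are $\lambda_*\in(0,1)$ and a bounded function $\mu(p)\ge0$, with $\mu/\nu\to0$ as $|p|\to\infty$, such that
\begin{equation}\label{G}
mQ^n_+(F,F)\le\lambda_*\|F\|_mL^nF+\mu\|F\|_m^2\qquad(F\ge0,\ n\le\infty).
\end{equation}
In particular $\mu\lesssim\min\{1,\nu\}$.
\end{lemma}
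\begin{proof}
For the first weight this is \eqref{key}, with $\mu=Cp_0^{3+a-k}$. For the second,
\begin{equation}\label{ratio}
\frac{m(p)}{m(p')m(q')}=\sqrt{J(q)}\Big(\frac{p_0}{p_0'q_0'}\Big)^\beta .
\end{equation}
Lemma \ref{Len} gives $\ct^2p_0\le4q_0p_0'$ and $\st^2p_0\le4q_0q_0'$. Multiplying these and using \eqref{prod}, we get $p_0(1+p_0\sin^2\theta)\le65q_0^2p_0'q_0'$. By \eqref{W},
\[
mQ_+(m^{-1},m^{-1})\le Cp_0^{a/2}\int_0^\pi\frac{\sin^{1+\gamma}\theta\,d\theta}{(1+p_0\sin^2\theta)^\beta}=:\mu(p).
\]
The integral is $O(p_0^{-\min\{\beta,1+\gamma/2\}})$, with an extra factor $\ln(1+p_0)$ if $2\beta=2+\gamma$. Hence $\mu/\nu\to0$, and $\mu$ is bounded by \eqref{range}.
\end{proof}

The next two lemmas compare the collision terms of two distributions.

\begin{lemma}\label{Lcont}
Let $k>3+\frac a2$ and $K,R,\eta>0$. If $\|F\|_k,\|G\|_k\le K$, then for $|p|\le R$
\[
|Q_+(F,F)-Q_+(G,G)|+|LF-LG|\le\eta+C_{K,R,\eta}[F-G].
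\]
\end{lemma}
\begin{proof}
By \eqref{prod}, all the integrands are bounded by $C_KW\sigma_0q_0^{-k}$. By \eqref{W}, \eqref{radial} and the integrability of $\sigma_0$, there is $\rho$ such that the region where $q_0>\rho$, or $g<1/\rho$, or $\sin\theta<1/\rho$ contributes at most $\eta$ for all $|p|\le R$.

On the remaining region $q,p',q'$ are bounded, $\sigma\le C_{R,\rho}\sigma_0$, and $\ct,\st\ge1/(2\rho)$. Also
\[
|F(p')F(q')-G(p')G(q')|\le K|F-G|(p')+K|F-G|(q').
\]
Lemma \ref{Lcv} and $v_\phi\le2$ bound this contribution by a multiple of the integral of $|F-G|$ over a fixed ball.
\end{proof}

\begin{lemma}\label{LL1}
Let $1<j<k-3-\frac a2$. If $F,G\ge0$ and $\|F\|_k,\|G\|_k\le K$, then $U=F-G$ satisfies
\[
\int p_0^j\operatorname{sgn}(U)\{Q(F,F)-Q(G,G)\}\,dp\le\int p_0^j|U|\big\{CKp_0^{3+a-k}-cL(F+G)\big\}dp .
\]
\end{lemma}
\begin{proof}
All integrals below converge absolutely by \eqref{W}. By the collision symmetries, the left side is at most
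\[
\frac12\iiint v_\phi\sigma\,|U(p)|\,(F+G)(q)\,\Delta\;d\omega dqdp,\qquad
\Delta=(p_0')^j+(q_0')^j-p_0^j+q_0^j .
\]
If $q_0\le\delta^2p_0$, Lemma \ref{Len} gives $\Delta\le p_0^j\{C\delta-(1-\ct^{2j}-\st^{2j})\}$. The quantity $1-\ct^{2j}-\st^{2j}$ is positive for $0<\theta<\pi$. By \eqref{large}, we can therefore fix $\delta\le\delta_0$ and $c>0$ so that $\int\sigma(\Delta+2cp_0^j)\,d\omega\le0$ for these $q$.

If $q_0>\delta^2p_0$, then $(F+G)(q)(\Delta+2cp_0^j)\le CK(p_0+q_0)^{j-k}$. We conclude by \eqref{W} with $r=p_0$ and $l=k-j$.
\end{proof}

Finally, we collect three facts about free transport.

\begin{lemma}\label{Ltr}
{\rm(i)} Suppose that $\D u+\alpha u\le N\alpha+z$ along a characteristic, with $\alpha,z\ge0$ and $N$ constant. Then
\begin{equation}\label{comp}
u(t)\le\max\{u(0),N\}+\int_0^te^{-\int_\tau^t\alpha}z(\tau)\,d\tau .
\end{equation}
{\rm(ii)} Let $B_r$ denote balls with a common center. Let $h\ge0$ be absolutely continuous along almost every characteristic. Suppose that $h(0)$ is integrable over $B_r\times\R^3$, and that $(\D h)_+$ is integrable over the cone $\{x\in B_{r-t}\}$, $p\in\R^3$. Then, for $t<r$,
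\begin{equation}\label{cone}
\int_{B_{r-t}}\!\int h(t)\,dpdx\le\int_{B_r}\!\int h(0)\,dpdx+\int_0^t\!\int_{B_{r-\tau}}\!\int\D h\,dpdxd\tau .
\end{equation}
{\rm(iii)} For $H=H(x)\ge0$ and $r>0$,
\begin{equation}\label{disp}
\int_{|p|\le R}H(x-r\hat p)\,dp\le C_R(1+r^{-3})\sup_z\int_{|y-z|\le1}H(y)\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Part (i) follows by using the integrating factor. For (ii), integrate along each characteristic until time $t$ or until it leaves the cone. Since $|\hat p|<1$, no characteristic enters the cone through its side. For (iii), the map $p\mapsto x-r\hat p$ is injective, has Jacobian $r^3p_0^{-5}$, and takes values in a ball of radius $r$.
\end{proof}

\section{Local Existence}

In this section and the next, $m$ is either of the weights of Lemma \ref{Lweight}, and $k$ is an admissible exponent with $m\gtrsim p_0^k$.

\begin{theorem}[Local Existence]\label{Tloc}
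There is $c_1>0$ such that every $F_0\ge0$ with $\|F_0\|_m\le K$ has a solution on $[0,c_1/K]$ with $\|F(t)\|_m\le2K$. The entropy inequality and the statements on continuity and conservation in Theorem \ref{T1} hold on this interval, and $F(t,x,\cdot)$ depends only on the values of $F_0$ on $\{|y-x|\le t\}$. On any interval $[0,T]$, there is at most one solution with datum $F_0$ that is bounded in $\|\cdot\|_k$.
\end{theorem}

\begin{proof}
\emph{Step 1: the truncated equation.} Let $n<\infty$. By \eqref{radial}, $|L^nG|\le C_n\|G\|_m$. By \eqref{G} with $F=m^{-1}$, the bilinear map $Q^n_+$ is then bounded for $\|\cdot\|_m$. Define $G\mapsto F$ by
\[
\D F+F\,L^nG=Q^n_+(G,G),\qquad F(0)=F_0 .
\]
For a time depending on $n$ and $K$, this is a contraction on $\{G\ge0,\ \sup_t\|G\|_m\le2K\}$. We obtain a solution $F^n\ge0$ of $\D F^n=Q^n(F^n,F^n)$. It exists as long as its norm is bounded, it depends continuously on $F_0$ in that norm, and $N(t)=\sup_{\tau\le t}\|F^n(\tau)\|_m$ is continuous.

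By \eqref{G} and \eqref{comp},
\[
N(t)\le\max\{K,\lambda_*N(t)\}+CtN(t)^2,
\]
with $C$ independent of $n$. Since $\lambda_*<1$, the equality $N(t)=2K$ forces $t>c_1/K$ for a suitable $c_1>0$. Thus $\|F^n(t)\|_m\le2K$ on $[0,c_1/K]$ for all $n$. In the rest of the proof, constants may depend on $K$.

The iterates have the stated domain of dependence, and so does $F^n$. They are also continuous if $F_0$ is. Indeed, if $\Lambda_p$ is the boost taking $0$ to $p$, then
\[
p_0Q^n_+(G,G)(p)=Q^n_+(G\circ\Lambda_p,G\circ\Lambda_p)(0).
\]
The right side is an integral against a fixed finite measure, so dominated convergence applies. The same is true of $L^n$.

\emph{Step 2: entropy.} Let $\E(F_0)<\infty$, and suppose first that $F_0\ge\delta J$. Then $F^n\ge\delta e^{-C_nt}J$, so $|\ln(F^n/J)|\le C_{n,\delta}\,p_0$. By \eqref{crude} and $k>4+\frac a2$, the function $Q^n(F^n,F^n)\ln(F^n/J)$ is integrable in $p$, uniformly in $(t,x)$. Its integral is nonpositive by the usual symmetrization.

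Apply \eqref{cone} to $h=F^n\ln(F^n/J)-F^n+J$ and let $r\to\infty$, after dividing by $|B_r|$ if $\Omega=\T^3$. This gives $\E(F^n(t))\le\E(F_0)$. For general data, use $(1-\delta)F_0+\delta J$, the convexity of $\E$, and Fatou's lemma.

\emph{Step 3: convergence and uniqueness.} We have $|\D F^n-Q(F^n,F^n)|\le Cz_n(p)$, where
\[
z_n(p)=\iint\one_{g>n}\,v_\phi\sigma\,\{(p_0'q_0')^{-k}+(p_0q_0)^{-k}\}\,d\omega dq\lesssim p_0^{a/2-k}.
\]
Since $g>n$ implies $q_0>n^2/(4p_0)$, \eqref{prod} and \eqref{W} show that $z_n\to0$ locally uniformly. Fix $j$ as in Lemma \ref{LL1}. Then also $\int p_0^jz_n\,dp\to0$.

Let $G$ be either $F^{n'}$ with $n'\ge n$, or a solution of \eqref{eq} with datum $F_0$ that is bounded in $\|\cdot\|_k$. Put $U=F^n-G$ on the common interval of existence. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $n'$. Since $U(0)=0$, \eqref{crude} gives $|U|+|\D U|\le Cp_0^{a/2-k}$. We may thus apply \eqref{cone} to $h=p_0^j|U|$. Lemma \ref{LL1}, the condition $k\ge3+a$ and Gronwall's inequality give
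\begin{equation}\label{L1conv}
\sup_{t,z}\int_{|x-z|\le1}[U](t,x)\,dx=o(1).
\end{equation}

To make this convergence uniform, note that
\[
|\D U+U\,LG|\le|Q_+(F^n,F^n)-Q_+(G,G)|+F^n|LU|+Cz_n .
\]
By Lemma \ref{Lcont}, for $|p|\le R$ and any $\eta>0$,
\begin{equation}\label{up}
|U(t,x,p)|\le\eta+o(1)+C_{R,\eta}\int_0^t[U](\tau,x-(t-\tau)\hat p)\,d\tau .
\end{equation}
Integrate in $p$. For $t-\tau<\delta\le1$ use the boundedness of $[U]$, and for $t-\tau\ge\delta$ use \eqref{disp} and \eqref{L1conv}. We find
\[
\sup_{t,x}[U]\le CR^{-k}+CR^3(\eta+o(1))+C_{R,\eta}\big(\delta+\delta^{-3}o(1)\big).
\]
Choosing $R,\eta,\delta,n$ in this order shows that $\sup_{t,x}[U]\to0$. By \eqref{up}, $U\to0$ uniformly for bounded $p$.

Hence $F^n$ converges, uniformly for bounded $p$, to a function $F$. It is a solution by Lemma \ref{Lcont}. The bound, the entropy inequality, the continuity and the domain of dependence pass to the limit. The second choice of $G$ shows that any other solution equals $F$ on the common interval. Iteration gives uniqueness on $[0,T]$.

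\emph{Step 4: conservation laws.} Let $p_0^j(F_0-J)\in L^1$, where we may decrease $j>1$ so that Lemma \ref{LL1} applies. The $L^1$ estimate above for $F-J$, with $r\to\infty$, bounds $p_0^j(F(t)-J)$ in $L^1(\Omega\times\R^3)$. By \eqref{crude}, the integral $\int(1,p,p_0)Q(F,F)\,dp$ converges absolutely, and so it vanishes. Testing the equation for $F-J$ with $(1,p,p_0)$ gives the conservation laws. In $\R^3$ one inserts a cutoff $\chi(x/r)$ and lets $r\to\infty$.
\end{proof}

\section{Global Estimates}

\subsection{The $L^\infty_xL^1_p$ estimate}
We compare a solution with the damped free flow
\[
\bar F(t,x,p)=e^{-\nu(p)t}F_0(x-t\hat p,p)+(1-e^{-\nu(p)t})J(p).
\]

\begin{lemma}\label{Lfree}
Given $K,\eta>0$, there is $\epsilon>0$, independent of $T$, with the following property. Every solution on $[0,T]$ with $\|F(t)\|_k\le K$ and $\E(F(t))\le\epsilon$ for all $t$ satisfies $\sup_{t,x}[F-\bar F]\le\eta$.
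\end{lemma}
\begin{proof}
Constants may depend on $K$. The difference $F-\bar F$ vanishes at $t=0$. Since $Q_+(J,J)=\nu J$, it satisfies
\[
(\D+\nu)(F-\bar F)=Q_+(F,F)-Q_+(J,J)-F\,L(F-J)=:S .
\]
Let $H(t,x)=\int(F\ln(F/J)-F+J)\,dp$. For every $\eta'>0$ we have $|z-1|\le\eta'+C_{\eta'}(z\ln z-z+1)$ for all $z\ge0$. Together with Lemma \ref{Lcont}, this gives
\[
|S|\le\eta'+C_{R,\eta'}H\qquad\text{for }|p|\le R\text{ and any }\eta'>0 .
\]
For $|p|\le R$ we also have $|S|\le C_R$ and $\nu\ge c_R$.

Integrate Duhamel's formula in $p$. Use $|S|\le C_R$ when $t-\tau<\delta\le1$, and \eqref{disp} otherwise. The factor $e^{-c_R(t-\tau)}$ makes the result independent of $T$:
\[
[F-\bar F](t,x)\le CR^{-k}+C_R(\eta'+\delta)+C_{R,\eta'}\delta^{-3}\epsilon .
\]
Choose $R$ first, then $\eta'$ and $\delta$, and finally $\epsilon$.
\end{proof}

\subsection{The weighted $L^\infty$ estimate}

\begin{lemma}\label{Lap}
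There is $C_*=C_*(\sigma,m)\ge1$ with the following property. For $K\ge M\ge\max\{1,\|J\|_m\}$ there is $\epsilon>0$, independent of $T$, such that every solution on $[0,T]$ with
\[
\|F_0\|_m\le M,\qquad N:=\sup_{t\le T}\|F(t)\|_m\le K,\qquad\sup_{t\le T}\E(F(t))\le\epsilon
\]
satisfies $N\le C_*M^2$. If $m=p_0^k$ and $\sigma\approx(g^a+g^{-b})\sigma_0$, then $N\le C_*M$.
\end{lemma}
\begin{proof}
The constants $C,c$ in this proof do not depend on $K$ or $M$. Put $t_1=K^{-2}$. For $|q|\le1$ we have $\bar F\ge c\min\{t,1\}$. If $\epsilon$ is small, Lemmas \ref{Lfree} and \ref{Lfreq} therefore give
\[
LF(t,x,p)\ge c\min\{t,1\}\,\nu(p)\qquad\text{for }t\ge t_1 .
\]
Consequently, along every characteristic,
\begin{equation}\label{damp}
\int_0^te^{-\int_\tau^tLF}d\tau\le t_*+\frac C{t_*\nu(p)}\qquad\text{for each }t_*\in[t_1,1].
\end{equation}
Choose $R$ so that $K^4\mu\le\nu$ for $|p|>R$.

\emph{Case 1: $|p|>R$.} By \eqref{G}, \eqref{comp} and \eqref{damp} with $t_*=t_1$,
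\[
mF\le\max\{M,\lambda_*N\}+K^2\mu\Big(K^{-2}+\frac{CK^2}\nu\Big)\le\max\{M,\lambda_*N\}+C .
\]

\emph{Case 2: $|p|\le R$.} By Lemmas \ref{Lcont} and \ref{Lfree}, we may decrease $\epsilon$ so that
\[
m|Q_+(F,F)-Q_+(\bar F,\bar F)|+M|LF-L\bar F|\le\min\{1,\nu\}.
\]
Since $\|\bar F\|_m\le M$, applying \eqref{G} to $\bar F$ yields
\[
mQ_+(F,F)\le M\,LF+CM^2\min\{1,\nu\}.
\]
Now \eqref{comp} and \eqref{damp} with $t_*=1$ give $mF\le CM^2$.

The two cases give $N\le\max\{CM^2,\lambda_*N+C\}$, which proves the first claim. For the second, apply \eqref{linear} to $\bar F$ in Case 2. This gives $mQ_+(F,F)\le CM\,LF+C\min\{1,\nu\}$, and hence $mF\le CM$ there.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Take $m=p_0^k$ for Theorem \ref{T1}. Take $m=p_0^\beta J^{-1/2}$ for Theorem \ref{T2}, so that $w_\beta f=m(F-J)$. Replacing $M$ by $M+\|J\|_m\lesssim M$, we may assume $\|F_0\|_m,\|J\|_m\le M$. Let $K_0=C_*M^2$, or $K_0=C_*M$ in the last case of Lemma \ref{Lap}. Let $\epsilon_0$ be given by that lemma with $K=2K_0$.

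Suppose that a solution exists on $[0,T]$ with $\|F(t)\|_m\le K_0$ and $\E(F(t))\le\E(F_0)$. This is true for $T=0$. Theorem \ref{Tloc} extends it to $[0,T+c_1/K_0]$, with norm at most $2K_0$ and with the same entropy bound. Lemma \ref{Lap} brings the bound back to $K_0$. By induction the solution is global. The remaining assertions follow from Theorem \ref{Tloc} on each step. \qed

\section{Optimality of the Weights}

\subsection{Proof of Theorem \ref{T3}(i)}
It suffices to take $k=4+\frac a2$. We take $A=1$, so $\lambda(k)=1$, and we note that $3+a-k=\frac a2-1$. Fix an admissible $l\ge k+1$ and put $\zeta=1/(4k+6)$. For large $E$, consider the homogeneous problem
\[
\partial_tF=Q(F,F)+S_E,\qquad F(0)=J,\qquad S_E=E^{-4}\one_{E\le p_0\le2E}.
\]
The source changes nothing in Steps 1 and 3 of Theorem \ref{Tloc}, except that the lifespan also depends on $\|S_E\|_l$. So a solution exists as long as $\|F\|_l$ stays bounded. The norm $\|F(t)\|_k$ is continuous in $t$, because $k<l$ and $\partial_tF$ is bounded for bounded $p$.

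We claim that there are $N$ and $T$, independent of large $E$, such that
\begin{equation}\label{barrier}
F\le N\psi\ \text{ on }[0,T],\qquad\psi=\min\{p_0^{-k}+p_0^{-k-\zeta},\ E^{l-k}p_0^{-l}\}.
\end{equation}
Note that $p_0^{-l}\le\psi\le2p_0^{-k}$. Let $N\ge\max\{1,2\|J\|_l\}$ and $T\le1/N$, and suppose that $\|F\|_k\le3N$ on an interval $[0,t]$ of existence with $t\le T$. Then $F\ge e^{-CNt}J\ge cJ$ on the unit ball. Hence
\begin{equation}\label{lowL}
LF\ge cp_0^{a/2},
\end{equation}
with $c$ independent of $N$ and $E$. Let $N'=\max\{N,\sup F/\psi\}$, the supremum being over $[0,t]\times\R^3$. This number is finite.

\emph{Case 1: $\psi(p)=E^{l-k}p_0^{-l}$.} Here $p_0\ge E/2$, and $S_E\le C\psi LF$ by \eqref{lowL}. Lemma \ref{Lgain} with a fixed small $\delta$ gives, for some fixed $\lambda_*<1$,
\[
Q_+(F,F)+S_E\le\Big(\lambda_*+\frac{CN}E+\frac CN\Big)N'\psi\,LF .
\]
Fix $N$ so large that the bracket is less than $1$ for all large $E$.

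\emph{Case 2: $\psi(p)=p_0^{-k}+p_0^{-k-\zeta}$ and $p_0\ge R$.} Here $p_0<E$, so $S_E=0$. Apply Lemma \ref{Lgain} with the exponents $k$ and $k+\zeta$, and with $\delta=p_0^{-2\zeta}$. Since $\delta^{-2k-2}p_0^{-1}=p_0^{-2\zeta}$, we obtain from \eqref{lowL}
\begin{align*}
Q_+(F,F)&\le N'p_0^{-k}\big\{1+\lambda(k+\zeta)p_0^{-\zeta}+CNp_0^{-2\zeta}\big\}LF\\
&\le(1-cE^{-\zeta})N'\psi\,LF,
\end{align*}
provided that $R=R(N)$ is large. We used $\lambda(k+\zeta)<1$.

\emph{Case 3: $p_0\le R<E$.} By \eqref{crude}, $F\le J+CN^2T\le Np_0^{-l}\le N\psi$ if $T=T(N,R)$ is small.

By \eqref{comp}, the three cases give $N'\le\max\{N,\lambda'N'\}$ for some $\lambda'<1$. Thus $N'=N$ and $\|F\|_k\le2N$ on $[0,t]$. By continuity, $F\le N\psi$ persists up to time $T$. This also bounds $\|F\|_l$, so the solution exists on $[0,T]$, and \eqref{barrier} is proved.

Denote these solutions by $F_E$. They are uniformly bounded in $\|\cdot\|_k$, and uniformly Lipschitz in $t$ by \eqref{crude}. Along a sequence $E\to\infty$, therefore, $p_0^kF_E(t)\rightharpoonup p_0^kF(t)$ weakly-$*$ in $L^\infty$ for every $t$. The tensor products in $(p,q)$ then converge weakly-$*$ as well. For bounded $\varphi$,
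\[
\int Q(F_E,F_E)\varphi\,dp=\iint F_E(p)F_E(q)\int v_\phi\sigma\{\varphi(p')-\varphi(p)\}\,d\omega\,dqdp,
\]
and $\iint W(p_0q_0)^{-k}dqdp<\infty$. We may thus pass to the limit. We obtain $F(t)=J+\int_0^tQ(F,F)\,d\tau$ almost everywhere, and \eqref{lowL} persists.

By Lemma \ref{Lcv}, changing $F(t)$ on a null set changes neither $Q_+(F,F)$ nor $LF$ at any point. Solving $\partial_t\tilde F+\tilde F\,LF=Q_+(F,F)$, $\tilde F(0)=J$, therefore gives a representative that satisfies the equation everywhere. It is bounded in $\|\cdot\|_k$ by \eqref{crude} and \eqref{lowL}.

Finally, $\int p_0Q(F_E,F_E)\,dp=0$ because $l>4+\frac a2$, and $\int p_0S_E\,dp\to15\pi$. Since $k>4$, the energies converge, and
\[
\int p_0F(t)\,dp=\int p_0J\,dp+15\pi t .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}
Here $a>2$ and $k>5$. For $E\ge1$ we use the variables
\[
v=p/E,\qquad v_0=\sqrt{E^{-2}+|v|^2},\qquad G(t,x,v)=E^kF(t,x,Ev).
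\]
The bound $\|F\|_k\le K$ becomes $G\le Kv_0^{-k}$, and \eqref{eq} becomes
\begin{equation}\label{scaled}
\D G=E^{3+a-k}Q_E(G,G).
\end{equation}
Here $Q_E$ is the collision operator for particles of mass $1/E$ with cross section $g^a\sigma_0$. In these variables $g^2=2(v_0w_0-v\cdot w-E^{-2})$ and $s=g^2+4E^{-2}$. We write $G_*=G(w)$, $G'=G(v')$ and $G'_*=G(w')$. The entropy dissipation is
\[
\mathcal D_E(G)=\frac14\iiint v_\phi g^a\sigma_0\,(G'G_*'-GG_*)\ln\frac{G'G_*'}{GG_*}\,d\omega dwdv .
\]
For a rapidity $y\ge0$, define
\begin{gather*}
\tilde v_0=v_0\cosh y-v_3\sinh y,\qquad\tilde v_3=v_3\cosh y-v_0\sinh y,\\
\Pi_y(G)=\int\Big(\tilde v_3^2-\frac13\tilde v_0^2\Big)G\,\frac{dv}{v_0}.
\end{gather*}
We call $G$ \emph{symmetric} if $G(-v_1,-v_2,v_3)=G(v)$ almost everywhere.

\begin{lemma}\label{Lstress}
Given $K,Y,\eta>0$, there is $n$ such that
\[
-\Pi_y(G)\le\eta\Big(1+\int G\,dv\Big)+n\mathcal D_E(G)
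\]
whenever $E\ge n$, $0\le y\le Y$, and $G$ is symmetric with $0<G\le Kv_0^{-k}$.
\end{lemma}
\begin{proof}
Suppose that the inequality fails for some $G_n$, $E_n\ge n$ and $y_n$, for every $n$. For each $\rho>0$ we have $|\Pi_y(G)|\le C_Y\rho\int G\,dv+C_{K,Y,\rho}$. Taking $C_Y\rho=\eta/2$, we see that $\int G_n\,dv$ is bounded and that $\mathcal D_{E_n}(G_n)\to0$.

Along a subsequence, $y_n\to y$ and $G_n\rightharpoonup G$ weakly-$*$ in $L^\infty_{\rm loc}(\R^3\setminus\{0\})$. The limit is symmetric and integrable, and $G\le K|v|^{-k}$. Small and large $|v|$ contribute uniformly little to $\Pi_{y_n}(G_n)$. Hence $\Pi_y(G)\le-\eta$, where now $v_0=|v|$. In particular $G\ne0$.

Let $\chi=\one_{g\ge\rho}\one_{v_0+w_0\le1/\rho}$, which is unchanged by collisions. On its support all four energies are at least $\rho^3/4$, so the values of $G_n$ there are bounded. The inequality $(X-Z)^2\le\max\{X,Z\}(X-Z)\ln(X/Z)$ and the Cauchy--Schwarz inequality give
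\begin{equation}\label{defect}
\iiint\chi\sigma_0\,|G_n'G_{n*}'-G_nG_{n*}|\,\frac{d\omega dwdv}{v_0w_0}\longrightarrow0 .
\end{equation}
Write $\mathbf v=(v_0,v)$ and $\boldsymbol\eta=\operatorname{diag}(-1,1,1,1)$. The average of $\omega\otimes\omega-\omega_0\otimes\omega_0$ over rotations about $\omega_0$ is $\frac12\sin^2\theta\,(I-3\omega_0\otimes\omega_0)$. Computing in the center-of-momentum frame, we obtain
\[
\int\sigma_0\{(\mathbf v'-\mathbf w')^{\otimes2}-(\mathbf v-\mathbf w)^{\otimes2}\}d\omega
=c_\sigma\Big\{g^2\boldsymbol\eta+\frac{g^2}s(\mathbf v+\mathbf w)^{\otimes2}-3(\mathbf v-\mathbf w)^{\otimes2}\Big\},
\]
where $c_\sigma=\frac12\int\sigma_0\sin^2\theta\,d\omega>0$. By \eqref{defect} and the collision symmetry, the integral of this tensor against $\chi G_nG_{n*}\,dvdw/(v_0w_0)$ tends to zero. The products $G_nG_{n*}$ converge weakly, and $g^2/s\to1$ on the support of $\chi$. Using also the symmetry in $v,w$, we arrive at
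\[
\iint\chi GG_*\,\mathbf v\otimes\mathbf v\,\frac{dvdw}{|v||w|}
=\iint\chi GG_*\Big\{2\mathbf v\otimes\mathbf w+\frac{|v||w|-v\cdot w}2\,\boldsymbol\eta\Big\}\frac{dvdw}{|v||w|}.
\]

The right side is bounded by $C(\int G)^2$. Letting $\rho\to0$ in the $00$ component shows that $\mathcal A=\int G|v|^{-1}dv$ is finite. We can then let $\rho\to0$ in every component. The four-vector $\mathcal N=\int\mathbf v\,G|v|^{-1}dv$ has $\mathcal N_1=\mathcal N_2=0$ by symmetry, so
\[
\mathcal A\int\mathbf v\otimes\mathbf v\,G\,\frac{dv}{|v|}=2\mathcal N\otimes\mathcal N+\frac12(\mathcal N_0^2-\mathcal N_3^2)\boldsymbol\eta .
\]
In the boosted frame this gives
\[
\mathcal A\,\Pi_y(G)=2\Big(\tilde{\mathcal N}_3^2-\frac13\tilde{\mathcal N}_0^2\Big)+\frac23\big(\tilde{\mathcal N}_0^2-\tilde{\mathcal N}_3^2\big)=\frac43\tilde{\mathcal N}_3^2\ge0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{Lrar}
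Let $0<r<1$ and $K>0$. For all large $E$, there is no solution on $[0,r]$ with $\|F(t)\|_k\le K$ whose datum on $B_r=\{|x|<r\}$ is
\begin{equation}\label{riem}
F_0=E^{-k}e^{-p_0/E}\big(\one_{x_3<0}+E^{-1}\one_{x_3\ge0}\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that such solutions exist for a sequence $E\to\infty$. We work in the cone $\{x\in B_{r-t}\}$.

\emph{Step 1: symmetry.} In the cone $F\ge E^{-k-1}e^{-p_0/E}e^{-CKp_0^{a/2}}>0$, so $LF\ge c_{E,K}\,p_0^{a/2}$. Since $3+a-k<\frac a2$, the expression in braces in Lemma \ref{LL1} is bounded above. By \eqref{cone} and Gronwall's inequality, any solution on $\R^3$ that is bounded in $\|\cdot\|_k$ and has the same datum on a ball inside $B_r$ agrees with $F$ almost everywhere in the cone over that ball.

Apply this to the translates of $F$ in $(x_1,x_2)$. It follows that $F$ is independent of $(x_1,x_2)$ in the cone, up to a null set. Apply it also to the rotation of $F$ by $\pi$ about the third axis, in both $x$ and $p$. It follows that $G(t,x,\cdot)$ is symmetric for almost every $(t,x)$ in the cone.

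\emph{Step 2: comparison with a rarefaction wave.} We use the classical centered simple wave of an ultrarelativistic fluid \cite{Taub}. Let $\kappa=1/\sqrt3$, $Y>0$ and $0<t_0\le r/4$, and put $\xi=x_3/(t+t_0)$. Define $y(t,x)\in[0,Y]$ by
\[
\xi=\frac{\sinh y-\kappa\cosh y}{\cosh y-\kappa\sinh y}
\]
when this equation has a solution in $[0,Y]$. Set $y=0$ for smaller $\xi$, and $y=Y$ for larger $\xi$. Then $y$ is Lipschitz and nondecreasing in $x_3$, and $0<y<Y$ implies $|\xi|<1$. Put
\[
\ell=e^{\kappa y}\tilde v_0,\qquad\M=e^{-\ell},\qquad h=G\ln\frac G\M-G+\M\ge(\sqrt G-\sqrt\M)^2 .
\]
We have $\partial_y\ell=e^{\kappa y}(\kappa\tilde v_0-\tilde v_3)$ and $\partial_ty=-\xi\,\partial_{x_3}y$. Where $0<y<Y$, we also have $v_3-\xi v_0=(\tilde v_3+\kappa\tilde v_0)/(\cosh y-\kappa\sinh y)$. Therefore
\[
\D\ell=-\frac\Gamma{v_0}\Big(\tilde v_3^2-\frac13\tilde v_0^2\Big),\qquad
0\le\Gamma:=\frac{e^{\kappa y}\,\partial_{x_3}y}{\cosh y-\kappa\sinh y}\le C_{Y,t_0}.
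\]
By \eqref{scaled},
\[
\D h=E^{3+a-k}Q_E(G,G)(\ln G+\ell)+(G-\M)\,\D\ell .
\]

We check integrability for fixed $E$. Since $k>4+\frac a2$ and $\ell$ is a collision invariant, $Q_E(G,G)\ell$ is integrable in $v$, with integral zero. The loss term times $|\ln G|$ is integrable, because $G|\ln G|\le C_{E,K}v_0^{-k}\ln(2+v_0)$. Moreover $\ln G$ is bounded above. Hence $(\D h)_+$ is integrable, and Tonelli's theorem justifies the usual identity $\int Q_E(G,G)\ln G\,dv=-\mathcal D_E(G)\in[-\infty,0]$.

Since $\M$ is isotropic in the boosted frame and $|\tilde v|\le\tilde v_0$, we have $\Pi_y(\M)\le0$. By Lemma \ref{Lstress} and $k<3+a$, for each $\eta>0$ and all large $E$,
\[
\int\D h\,dv\le-E^{3+a-k}\mathcal D_E(G)-\Gamma\,\Pi_y(G)\le C_{Y,t_0}\,\eta\Big(1+\int G\,dv\Big).
\]
Applying \eqref{cone} to $G$ gives $\int_{B_{r-t}}\int G\,dvdx\le C$. Applying it to $h$, and letting $E\to\infty$ and then $\eta\to0$, we get
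\[
\limsup_{E\to\infty}\int_{B_{3r/4}}\!\int h(r/4)\,dvdx\le\limsup_{E\to\infty}\int_{B_r}\!\int h(0)\,dvdx .
\]
At $t=0$ we have $h=0$ for $x_3\le-t_0$, and $\int h\,dv\le C_Y$ for $|x_3|\le t_0$. For $x_3\ge t_0$ we have $G=E^{-1}e^{-v_0}$ and $y=Y$, so $\int h\,dv\to8\pi e^{-3\kappa Y}\cosh Y$. Thus
\begin{equation}\label{small}
\limsup_{E\to\infty}\int_{B_{3r/4}}\!\int h(r/4)\,dvdx\le C_Yt_0+Ce^{(1-\sqrt3)Y}.
\end{equation}
The right side can be made arbitrarily small by choosing $Y$ large and then $t_0$ small.

\emph{Step 3: contradiction.} Choose $V\ge1$ with $KV^{-k}\le\frac1{10}$, and then $y_1>0$ with $Ve^{(\kappa-1)y_1}\le\frac12$. At $v=(0,0,V)$ we have $\ell\to Ve^{(\kappa-1)y}$ as $E\to\infty$. Hence there is a ball about $(0,0,V)$, depending only on $K$, on which
\[
G\le\tfrac14,\qquad\M\ge\tfrac12\qquad\text{whenever }y_1\le y\le y_1+1\text{ and }E\text{ is large}.
\]
Let $Y>y_1+1$. At $t=r/4$, the set $\{|x_1|,|x_2|\le r/8,\ y_1\le y\le y_1+1\}$ lies in $B_{3r/4}$. Its volume is bounded below in terms of $r$ and $y_1$. So the left side of \eqref{small} is at least a positive constant independent of $Y$ and $t_0$. This is a contradiction.
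\end{proof}

To finish the proof of Theorem \ref{T3}(ii), take disjoint balls $B^i$, $i\ge1$, in the unit cube, with radii $r_i\to0$. On $B^i$ let $F_0$ be the translate of \eqref{riem}, with $E=E_i$ given by Lemma \ref{Lrar} for $r=r_i$ and $K=i$. Elsewhere let $F_0=J$. Then $\|F_0\|_k\le M:=\max\{k^k,\|J\|_k\}$. Since $k>4$, the entropy density of $F_0$ is bounded in terms of $M$. Hence $\E(F_0)\le C\sum r_i^3$, which is at most $\epsilon$ if the balls are small. A solution bounded in $\|\cdot\|_k$ on some $[0,T]$ would contradict Lemma \ref{Lrar} for large $i$. \qed

\subsection{Proof of Theorem \ref{T4}}
The failure of \eqref{range} means that $a>2\beta$, or $a>2+\gamma$, or $a=2\beta=2+\gamma$. Let $m=p_0^\beta J^{-1/2}$ and fix an admissible $k$. For large $E$ put
\[
R=(\ln E)^2,\qquad G_E=m^{-1}\one_{p_0\ge R}.
\]
Then $\|G_E\|_k\lesssim e^{-R/4}$, which decays faster than any power of $E$. By Theorem \ref{Tloc} with the weight $p_0^k$, the homogeneous solution $H_E$ with datum $G_E$ exists on $[0,1]$, and $\|H_E\|_k\lesssim e^{-R/4}$. For $p_0\le3E$ we therefore have $LH_E\le1$, and so $H_E\ge e^{-1}G_E$.

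Let $E\le p_0\le2E$, $q_0\le2$ and $E\sin^2\theta\ge16R$. Then $\ct\sqrt{p_0},\ \st\sqrt{p_0}\ge2\sqrt R$. Lemma \ref{Len} and \eqref{g} give
\[
R\le p_0',q_0'\le3E,\qquad p_0'q_0'\le4p_0^2\sin^2\theta,\qquad g\approx\sqrt E .
\]
Keeping only these collisions in Duhamel's formula and using \eqref{ratio}, we find
\begin{equation}\label{infl}
m(p)H_E(t,p)\gtrsim tZ(E),\qquad Z(E)=E^{a/2-\beta}\int_{E\sin^2\theta\ge16R}\sin^{\gamma-2\beta}\theta\,d\omega,
\end{equation}
for $0\le t\le1$ and $E\le p_0\le2E$.

In each of the three cases $Z(E)\to\infty$. If $a>2\beta$, the angles near $\frac\pi2$ give $Z\gtrsim E^{a/2-\beta}$. If $a>2+\gamma$, the angles with $16R\le E\sin^2\theta\le32R$ give $Z\gtrsim E^{(a-2-\gamma)/2}R^{1+\gamma/2-\beta}$. If $a=2\beta=2+\gamma$, then $Z\gtrsim\ln(E/R)$.

Take balls $B^i$ as in the previous subsection, and choose large $E_i$ with $r_iZ(E_i)\ge i$. Let $F_0=G_{E_i}$ on $B^i$, and $F_0=J$ elsewhere. Then
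\[
\|w_\beta f_0\|_{L^\infty}\le1+\|J\|_m,\qquad\E(F_0)+\|f_0\|_{L^1_xL^\infty_p}\le C\sum r_i^3\le\epsilon
\]
if the balls are small. Suppose that a solution has $w_\beta f$ bounded on $[0,T]$. It is then bounded in $\|\cdot\|_k$. By the uniqueness and the domain of dependence in Theorem \ref{Tloc}, it equals $H_{E_i}$ in the cone over $B^i$ for all large $i$. By \eqref{infl}, $\|F(r_i/2)\|_m\gtrsim i$, which is a contradiction. \qed

\end{document}
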